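# The diameter and the complexity of Borel graphings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We settle two problems of Arant, Kechris and Lutz. First, for every $d\in\{2,3,\dots,\infty\}$ there is a $\Pi^0_1$ graph of diameter $d$ whose connectedness relation has no Borel graphing of smaller diameter. In particular, a Borel graphable equivalence relation need not have a Borel graphing of finite diameter. Second, Borel graphability of analytic equivalence relations is $\mathbf\Sigma^1_3$-complete.

## 1. Introduction

A *graph* is a symmetric irreflexive relation. A graph $G$ is a *graphing* of an equivalence relation $E$ if $E$ is the connectedness relation $E_G$ of $G$. The *diameter* of $G$ is the supremum, possibly $\infty$, of the distances between connected points. An equivalence relation on a Polish space is *Borel graphable* if it has a Borel graphing. Every such relation is analytic.

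Arant [1] showed that many arithmetical equivalence relations have graphings that are simpler than the relations themselves, nearly always of diameter 2. Arant, Kechris and Lutz [2] developed the theory for analytic relations and proved that isomorphism of countable structures is Borel graphable. Hu [3] recently proved that every orbit equivalence relation of a Borel action of a Polish group has a Borel graphing of diameter at most 2. Two basic questions about the general notion have remained.

**Are long paths ever needed?** Question 1 of [2] asked whether diameter 2 always suffices. Lutz [5] constructed a relation with a Borel graphing of diameter 4 and none of diameter 2. To our knowledge this is the best previous lower bound. As the remark after that question notes, it leaves open whether every Borel graphable relation has a Borel graphing of finite diameter. (In [1, §3] there are relations with closed graphings but no *closed* graphing of finite diameter. Those relations are Borel.)

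**Theorem A.** *For every $d\in\{2,3,\dots,\infty\}$ there is a $\Pi^0_1$ graph $G$ on Baire space, of diameter $d$, such that every Borel graphing of $E_G$ has diameter at least $d$. For $d=\infty$, every Borel graphing of $E_G$ has a component that is an infinite path.*

**Which analytic equivalence relations are Borel graphable?** The definition is $\Sigma^1_3$ in the codes. In [2] it is shown that the relation $\omega_1^x=\omega_1^y$ is Borel graphable if and only if there is a nonconstructible real. Hence no $\Pi^1_3$ formula is *provably* equivalent to Borel graphability. The authors could not exclude that the property is $\Pi^1_3$, and they asked whether it is $\Sigma^1_3$-complete [2, Question 2]. We prove in ZFC that it is.

**Theorem B.** *For every $\mathbf\Sigma^1_3$ subset $P$ of Baire space $\mathcal N$ there is an analytic set $E\subseteq\mathcal N\times\mathcal N^2$ whose sections $E_\xi$ are equivalence relations and satisfy:*

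1. *if $\xi\in P$, then $E_\xi$ has a Borel graphing of diameter at most 2;*
2. *if $\xi\notin P$, then $E_\xi$ has no Borel graphing.*

*Consequently, the set of codes of Borel graphable analytic equivalence relations is $\mathbf\Sigma^1_3$-complete. For each finite $d\ge2$, so is the set of codes of those with a Borel graphing of diameter at most $d$.*

Thus Borel graphability has no characterization that is projectively simpler than its definition.

**Corollary C.** *For every $\Sigma^1_3$ sentence $\varphi$ there is a lightface $\Sigma^1_1$ equivalence relation which, provably in ZFC, is Borel graphable if and only if $\varphi$ holds. In particular, there is one that is Borel graphable if and only if $0^\sharp$ exists.*

**Method.** In both constructions the space is divided into fibres. The relation on a fibre is described by a real $t$ that is easy to recognize but hard to find. Given a proposed Borel graphing, a form of Kleene's recursion theorem supplies a fibre in which $t$ describes the generic behaviour of that graphing on that same fibre.

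For Theorem A we split $t$ into two additive shares along each intended edge, while keeping nonadjacent vertices mutually generic. This rests on the folklore fact that every real is a sum of two Cohen generics. Lutz [5] also uses genericity to diagonalize against Borel graphings.

For Theorem B we arrange that $t$ can be read from a single point with the help of a key. In effect, a Borel graph holds only countably many keys. The coding uses a version of Kumabe–Slaman forcing, as in the Shore–Slaman extension [6] of the Posner–Robinson theorem. That forcing was first applied to graphings in [2]. We prove everything we need about it.

## 2. A fixed-point lemma

We take Baire space to be the group $\mathcal N=\mathbb Z^\omega$. For $t\in\mathcal N$, let $t^0,t^1\in\mathcal N$ be its even and odd parts. Subscripts on subsets of products denote sections. We use two classical theorems.

* Every Borel subset of a Polish space is a continuous injective image of a closed subset of $\mathcal N$ [4, 13.7].
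* (Lusin–Novikov) A Borel subset of a product of two standard Borel spaces that has countable sections is covered by the graphs of countably many Borel functions [4, 18.10].

A *coding* of a nonempty standard Borel space $W$ is a Borel map from $\mathcal N$, or from $2^\omega$, onto $W$ that has a Borel right inverse. Codings exist by the Borel isomorphism theorem.

**Lemma 2.1.** *There is a $\Pi^0_1$ set $U\subseteq2^\omega\times\mathcal N$ with the following property. For every coding $\pi:\mathcal N\to W$ and every Borel map $\Phi:2^\omega\to W$, there are $z$ and $t$ such that*
$$U_z=\{t\}\qquad\text{and}\qquad\pi(t^0)=\Phi(z).$$

*Proof.* Let $(B_i)$ effectively enumerate the basic clopen subsets of $2^\omega\times\mathcal N$, and put
$$U=\{(z,t):\forall i\ (z(i)=1\Rightarrow(z,t)\notin B_i)\}.$$
Let $\iota$ be a Borel right inverse of $\pi$. The graph of $\iota\circ\Phi$ is the image of a closed set $A\subseteq\mathcal N$ under a continuous injection $h$. The set
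$$C=\{(z,t):t^1\in A\text{ and }h(t^1)=(z,t^0)\}$$
is closed. Each section $C_z$ consists of exactly one point $t$, and this point satisfies $\pi(t^0)=\Phi(z)$.

Define $z$ by setting $z(i)=1$ if and only if $B_i\cap C=\emptyset$. Since $C$ is closed, $U_z=C_z$. ∎

We fix this set $U$ for the rest of the paper.

## 3. Every diameter occurs

**Theorem 3.1.** *Let $K$ be a connected graph on $V$, where $V=\{0,\dots,n\}$ with $n\ge1$, or $V=\omega$. There is a closed graph $G$ on Baire space, which is $\Pi^0_1$ if $K$ is computable, such that:*

(a) *every component of $G$ is isomorphic to $K$ or has diameter at most 2;*

(b) *for every Borel graph $H\subseteq E_G$, there is a component of $G$, isomorphic to $K$, within which every edge of $H$ is an edge of $G$.*

Theorem A follows by letting $K$ be the path with $d$ edges, or the one-way infinite path if $d=\infty$. Then $G$ has diameter $d$. If $H$ is a Borel graphing of $E_G$, then on the component given by (b), $H$ is a connected spanning subgraph of a path. So it is that path.

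### Generic pairs

Let $Y=\mathbb Z^{V\times\omega}$. For $y\in Y$ and $w\in V$, write $y[w]\in\mathcal N$ for the sequence $i\mapsto y(w,i)$. Let $\mathrm{Fin}$ be the set of finite partial functions from $2\times V\times\omega$ to $\mathbb Z$. Each $p\in\mathrm{Fin}$ determines a basic open set $N_p\subseteq Y^2$.

A *schedule* is a function $e:\omega\times\mathrm{Fin}\to\mathrm{Fin}$ with $e(n,p)\supseteq p$ for all $n,p$. Put
$$\mathrm{Gen}(e)=\bigcap_n\bigcup_pN_{e(n,p)}.$$
The space of schedules is a countable product of countably infinite discrete sets. Fix a computable homeomorphism from $\mathcal N$ onto it, and let $e_t$ be the image of $t^0$.

**Lemma 3.2.** *For every Borel set $B\subseteq2^\omega\times Y^2$ there is a Borel assignment $z\mapsto e(z)$ of schedules such that $B_z\cap\mathrm{Gen}(e(z))=\emptyset$ whenever $B_z$ is meager.*

*Proof.* Code open subsets of $Y^2$ by subsets of $\mathrm{Fin}$. Consider the sets $B$ for which there are open sets $O^z$ and dense open sets $O^z_n$, with codes Borel in $z$, such that $B_z$ and $O^z$ agree on $\bigcap_nO^z_n$.

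This class contains the rectangles $A\times N_p$ with $A$ Borel, and it is closed under countable unions. It is also closed under complements: replace $O^z$ by its exterior, and add the union of $O^z$ and its exterior to the list of dense sets. The exterior is coded by the $p$ that are incompatible with every member of the code of $O^z$, so these operations are Borel. Hence the class contains all Borel sets.

If $B_z$ is meager, then $O^z=\emptyset$. So it suffices to let $e(z)(n,p)$ be the first extension of $p$ that extends a member of the code of $O^z_n$. ∎

**Lemma 3.3.** *There is a continuous map $t\mapsto(x^t_v)_{v\in V}$ from $\mathcal N$ to $Y^V$, computable if $K$ is, such that for distinct $v,w\in V$:*

(i) *if $v,w$ are adjacent in $K$, then $x^t_v[w]+x^t_w[v]=t$;*

(ii) *otherwise $(x^t_v,x^t_w)\in\mathrm{Gen}(e_t)$.*

*Proof.* We assign integers to the entries $(v,w,i)\in V\times V\times\omega$, finitely many at each step. Row $v$ of the resulting array will be $x^t_v$. If $v,w$ are adjacent, call $(v,w,i)$ and $(w,v,i)$ *partners*. We maintain the following invariant: two partners $(v,w,i)$ and $(w,v,i)$ are either both unassigned, or both assigned with sum $t(i)$.

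Carry out all the following tasks in a fixed sequence.

* For each entry $(v,w,i)$: if it is unassigned, give it the value $0$ and give its partner, if any, the value $t(i)$.
* For each $n$ and each ordered pair of distinct nonadjacent vertices $v,w$: let $p\in\mathrm{Fin}$ describe the current contents of rows $v$ and $w$. Extend these two rows to $e_t(n,p)$. Then give the partners of the new entries the values required by the invariant.

In a task of the second kind, the partner of a new entry lies outside rows $v$ and $w$, because $v,w$ are nonadjacent. By the invariant it is still unassigned. Distinct entries have distinct partners, so no conflict arises.

The completed array satisfies (i) and (ii). Each step uses only finitely many values of $t$, and the procedure is effective in $t$ and $K$. ∎

### Proof of Theorem 3.1

We work on
$$X=2^\omega\times\big((V\times Y)\sqcup(\omega\times\mathcal N\times\mathcal N)\big),$$
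which is computably homeomorphic to Baire space. Call $(z,i,t,t')$ a *hub* if $t,t'\in U_z$ and $t(i)\neq t'(i)$. The graph $G$ has two kinds of edges.

1. Join $(z,v,x^t_v)$ to $(z,w,x^t_w)$ whenever $t\in U_z$ and $v,w$ are adjacent in $K$.
2. Join each hub $(z,i,t,t')$ to every point $(z,v,y)$ with $(v,y)\in V\times Y$.

The edges of the second kind form a $\Pi^0_1$ set. By Lemma 3.3(i), points $(z,v,y)$ and $(z',w,y')$ form an edge of the first kind exactly when $z=z'$, the vertices $v,w$ are adjacent, and the real $t=y[w]+y'[v]$ satisfies
$$t\in U_z,\qquad y=x^t_v,\qquad y'=x^t_w.$$
So $G$ is closed, and it is $\Pi^0_1$ if $K$ is computable.

Edges preserve the coordinate $z$. There are three cases for the fibre over $z$.

* If $U_z=\emptyset$, all its points are isolated.
* If $|U_z|\ge2$, the hubs and the points $(z,v,y)$ form one component of diameter at most 2. The other points are isolated.
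* If $U_z=\{t\}$, there are no hubs. The points $(z,v,x^t_v)$ form a component isomorphic to $K$, and the other points are isolated.

This proves (a). For (b), let $H\subseteq E_G$ be a Borel graph. Define a Borel set $B$ by
$$B_z=\{(y,y'):\exists v\ne w\ \ (z,v,y)\,H\,(z,w,y')\}.$$
Take $z\mapsto e(z)$ from Lemma 3.2. By Lemma 2.1 there are $z,t$ with $U_z=\{t\}$ and $e_t=e(z)$.

Since $H\subseteq E_G$, every member of $B_z$ has the form $(x^t_v,x^t_w)$. Thus $B_z$ is countable, hence meager, and so $B_z\cap\mathrm{Gen}(e_t)=\emptyset$. By Lemma 3.3(ii), $H$ does not join $(z,v,x^t_v)$ to $(z,w,x^t_w)$ when $v,w$ are nonadjacent. ∎

**Remark.** Baire space is a $\Pi^0_2$ subspace of Cantor space, so Theorem A also holds for $\Pi^0_2$ graphs on $2^\omega$. This is optimal there. By a theorem of Shinko and Weilacher [1, §3], the connectedness relation of an $F_\sigma$ graph on $2^\omega$ is $F_\sigma$, so it has a Borel graphing of diameter at most 1.

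## 4. Kumabe–Slaman forcing with Borel parameters

Elements of $2^\omega$ will be called *keys*. A *letter* is an element of $\Lambda=2^{<\omega}\times\mathbb Z$. The letter $(\sigma,j)$ is *addressed to* the key $k$ if $\sigma$ is an initial segment of $k$. Let $\Omega=\Lambda^\omega$.

For $y\in\Omega$, let $D_k(y)$ list, in order, the second coordinates of those letters of $y$ that are addressed to $k$. This is a finite sequence or an element of $\mathcal N$, and it is a Borel function of $(k,y)$.

A *condition* is a pair $(p,F)$, where $p\in\Lambda^{<\omega}$ is its *stem* and $F$ is a finite set of keys. For a finite or infinite sequence $q$ of letters, write $q\sqsupseteq_Fp$ if $q$ extends or equals $p$ and no letter of $q$ after $p$ is addressed to a member of $F$. Put $[p,F]=\{y\in\Omega:y\sqsupseteq_Fp\}$.

A *family* is a countable, possibly empty, set $\mathcal A$ of conditions. Put
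$$[\mathcal A]=\bigcup_{(p,F)\in\mathcal A}[p,F],\qquad\operatorname{supp}\mathcal A=\bigcup_{(p,F)\in\mathcal A}F.$$
Families are always given by enumerations, with blanks and repetitions allowed. They thus form a standard Borel space, and the relations $y\in[\mathcal A]$ and $k\in\operatorname{supp}\mathcal A$ are Borel.

A family $\mathcal A$ is a *test* if for every condition $(p,F)$ there is $(q,F')\in\mathcal A$ with $q\sqsupseteq_Fp$. For example, $\{(p,\emptyset):p\in\Lambda^{<\omega}\}$ is a test. Let $\mathbb T$ be the set of sequences $c=(\mathcal A_n)_{n\in\omega}$ of tests, and put
$$[c]=\bigcap_n[\mathcal A_n],\qquad\operatorname{supp}c=\bigcup_n\operatorname{supp}\mathcal A_n.$$
The support of $c$ is countable. Countably many elements of $\mathbb T$ can be *merged* into one by interleaving. This intersects the sets $[c]$ and unites the supports.

Call a subset of $\Omega$ *null* if it is disjoint from $[c]$ for some $c\in\mathbb T$. Null sets are closed under subsets and countable unions.

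Say that $F$ *blocks* a set $Q\subseteq\Lambda^{<\omega}$ *at* $p$ if no $q\in Q$ satisfies $q\sqsupseteq_Fp$.

**Lemma 4.1.** *The set of pairs $(Q,p)$ such that some finite set blocks $Q$ at $p$ is Borel. On this set one can choose a finite blocking set $F(Q,p)$ in a Borel way. Consequently $\mathbb T$ is a standard Borel space.*

*Proof.* Fix $n\ge1$. The set of tuples $(k_1,\dots,k_n)$ such that $\{k_1,\dots,k_n\}$ blocks $Q$ at $p$ is the intersection, over all $q\in Q$ with $q\supseteq p$, of the clopen sets
$$\{(k_1,\dots,k_n):\text{some letter of $q$ after $p$ is addressed to some }k_i\}.$$
By compactness, this intersection meets a given clopen set if and only if every finite subintersection does. That is a Borel condition on $Q$. So we may take the least $n$ for which the intersection is nonempty, and then its lexicographically least element, identifying $(2^\omega)^n$ with $2^\omega$.

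A family is a test if and only if no finite set blocks its set of stems at any $p$. Hence being a test is a Borel property. ∎

**Lemma 4.2.** *Let $c\in\mathbb T$.*

(a) *$[c]$ meets $[p,F]$ for every condition $(p,F)$.*

(b) *Let $k\ne k'$ be keys outside $\operatorname{supp}c$, and let $m,m'\in\mathcal N$. There is $y\in[c]$ with $D_k(y)=m$ and $D_{k'}(y)=m'$. It can be chosen as a Borel function of $(c,k,k',m,m')$.*

*Proof.* Write $c=(\mathcal A_n)$. For (b), we build conditions $(p_n,F_n)$ with $F_n\subseteq\operatorname{supp}c$, starting from $(\emptyset,\emptyset)$.

At stage $n$, take the first $(q,F')\in\mathcal A_n$ with $q\sqsupseteq_{F_n\cup\{k,k'\}}p_n$, and put $F_{n+1}=F_n\cup F'$. Let $j$ be least such that $k{\restriction}j\ne k'{\restriction}j$ and neither string is an initial segment of a member of $F_{n+1}$. Obtain $p_{n+1}$ by appending to $q$ the two letters
$$(k{\restriction}j,\,m(n))\qquad\text{and}\qquad(k'{\restriction}j,\,m'(n)).$$

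Let $y=\bigcup_np_n$. No letter added after $q$ is addressed to a member of $F'$, so $y\in[q,F']\subseteq[\mathcal A_n]$. Stage $n$ adds exactly one letter addressed to $k$ and exactly one addressed to $k'$. Hence $D_k(y)=m$ and $D_{k'}(y)=m'$. All the choices are Borel.

For (a), run the same construction from $(p,F)$ without $k,k'$. At stage $n$, append to $q$ one letter addressed to no member of $F_{n+1}$. ∎

**Lemma 4.3.** *Let $W$ be a standard Borel space and let $B\subseteq W\times\Omega$ be Borel. There are Borel assignments of families $\mathcal A_w$ and of $c_w\in\mathbb T$ such that, for all $w\in W$,*
$$B_w\cap[c_w]=[\mathcal A_w]\cap[c_w].$$

*Proof.* The conclusion holds for rectangles $A\times[p,\emptyset]$ with $A$ Borel. It is preserved by countable unions: unite the families and merge the sequences of tests. It remains to treat complements.

Fix $w$ and drop it from the notation. Replace $\mathcal A$ by
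$$\{(q,F):q\in\Lambda^{<\omega}\text{ and }q\sqsupseteq_Fp\text{ for some }(p,F)\in\mathcal A\}.$$
This does not change $[\mathcal A]$. Let $Q$ be the set of stems of the new $\mathcal A$. Every sufficiently long initial segment of a member of $[\mathcal A]$ now lies in $Q$. Put
$$\mathcal A'=\{(p,F(Q,p)):\text{some finite set blocks $Q$ at }p\}.$$
If $y\in[p,F(Q,p)]$, then no initial segment of $y$ of length at least $|p|$ lies in $Q$. Thus $[\mathcal A]\cap[\mathcal A']=\emptyset$.

Moreover, $\mathcal A\cup\mathcal A'$ is a test. Indeed, let $(p,F)$ be a condition. If $F$ blocks $Q$ at $p$, then $p$ itself is a stem of $\mathcal A'$. Otherwise some stem $q$ of $\mathcal A$ satisfies $q\sqsupseteq_Fp$.

Add this test to $c$. On the resulting set $[c]$, the complement of $B$ agrees with $[\mathcal A']$. By Lemma 4.1, all these operations are Borel in $w$. ∎

Fix a coding $\rho:2^\omega\to\mathbb T$. For a sequence $\alpha=(\mathcal A_n)$ of families, define $\psi_\alpha:\Omega\to\mathbb T$ by
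$$\psi_\alpha(y)=\rho(\chi),\qquad\text{where }\chi(n)=1\iff y\in[\mathcal A_n].$$
The map $(\alpha,y)\mapsto\psi_\alpha(y)$ is Borel.

**Corollary 4.4.** *Let $W$ be a standard Borel space.*

(a) *If $B\subseteq W\times\Omega$ is Borel, then $\{w:B_w\text{ is null}\}$ is Borel. Moreover, there is a Borel map $w\mapsto c_w\in\mathbb T$ such that $B_w\cap[c_w]=\emptyset$ whenever $B_w$ is null.*

(b) *Every collection of pairwise disjoint non-null Borel subsets of $\Omega$ is countable.*

(c) *For every key $k$, the set $\{y:D_k(y)\text{ is infinite}\}$ is null.*

(d) *For every Borel $f:W\times\Omega\to\mathbb T$ there are Borel maps $w\mapsto\alpha_w$ and $w\mapsto c_w\in\mathbb T$ such that $f(w,y)=\psi_{\alpha_w}(y)$ for all $y\in[c_w]$.*

*Proof.* (a) Apply Lemma 4.3. If $\mathcal A_w=\emptyset$, then $B_w\cap[c_w]=\emptyset$. Otherwise $B_w$ contains a set $[p,F]\cap[c_w]$, which is not null by Lemma 4.2(a).

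(b) Each non-null Borel set contains a set of the form $[p,F]\cap[c]$. Two sets of this form with the same stem intersect, by Lemma 4.2(a). There are only countably many stems.

(c) The family $\mathcal A=\{(p,\{k\}):p\in\Lambda^{<\omega}\}$ is a test, and $D_k(y)$ is finite for all $y\in[\mathcal A]$.

(d) Compose $f$ with a Borel right inverse of $\rho$. For each $n$, apply Lemma 4.3 to the set where the $n$th bit of the composition is 1. Then merge the resulting sequences of tests. ∎

## 5. Borel graphability is $\mathbf\Sigma^1_3$-complete

We first build pairs of sets $L_{t,b},R_{t,b}\subseteq\Omega$, which will be the two sides of an equivalence class. Any key outside a countable set depending only on $t$ will be able to connect the two sides (Lemma 5.1). On the other hand, for each Borel graph there will be a fibre in which it has no edge between the two sides, for any $b$ (Lemma 5.2).

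### The two sides of a class

A *scheme* is a tuple $(c,\alpha,\ell,r,o)$, where $c\in\mathbb T$, $\alpha$ is a sequence of families, and $\ell,r,o$ are distinct keys with $r,o\notin\operatorname{supp}c$. Schemes form a nonempty standard Borel space. Fix a coding $\pi$ of this space by $\mathcal N$, and write
$$\pi(t^0)=(c_t,\alpha_t,\ell_t,r_t,o_t),\qquad\psi_t=\psi_{\alpha_t},\qquad S_t=\operatorname{supp}c_t\cup\{\ell_t,r_t\}.$$
The set $S_t$ is countable, and $o_t\notin S_t$.

For $t,b\in\mathcal N$ and a key $a\notin S_t$, Lemma 4.2(b) gives a point $y(t,b,a)$, Borel in $(t,b,a)$, such that
$$y(t,b,a)\in[c_t],\qquad D_{r_t}(y(t,b,a))=b,\qquad D_a(y(t,b,a))=t.\tag{1}$$

Let $I_{t,b}$ be the least subset of $2^\omega\setminus S_t$ that contains $o_t$ and satisfies
$$a\in I_{t,b}\ \Longrightarrow\ \operatorname{supp}\psi_t(y(t,b,a))\setminus S_t\subseteq I_{t,b}.$$
This set is countable, and it has an enumeration $(a_s)_{s\in\omega^{<\omega}}$ that is Borel in $(t,b)$. Namely, put $a_\emptyset=o_t$. Let $a_{s^\frown n}$ be the $n$th listed element of $\operatorname{supp}\psi_t(y(t,b,a_s))$ if that element exists and is not in $S_t$, and let it be $o_t$ otherwise.

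Put
$$R_{t,b}=\{y(t,b,a):a\in I_{t,b}\}.$$
Using the enumeration, merge the sequences $\psi_t(y)$ for $y\in R_{t,b}$ into one sequence $\hat c_{t,b}\in\mathbb T$. By the definition of $I_{t,b}$,
$$\operatorname{supp}\hat c_{t,b}\subseteq I_{t,b}\cup S_t.\tag{2}$$
Finally, put
$$L_{t,b}=\{y\in[\hat c_{t,b}]:D_{\ell_t}(y)=b\}.$$
Call $(t,b)$ *valid* if $\ell_t\notin\operatorname{supp}\hat c_{t,b}$. Validity is a Borel property, and the relations $y\in L_{t,b}$ and $y\in R_{t,b}$ are Borel in $(t,b,y)$.

**Lemma 5.1.** *If $(t,b)$ is valid, then $L_{t,b}$ and $R_{t,b}$ are nonempty. Moreover, for every key $a\notin S_t$ there is $y\in L_{t,b}\cup R_{t,b}$ with $D_a(y)=t$.*

*Proof.* If $a\in I_{t,b}$, take $y(t,b,a)\in R_{t,b}$.

If $a\notin I_{t,b}\cup S_t$, then by (2) and validity, $a$ and $\ell_t$ are distinct keys outside $\operatorname{supp}\hat c_{t,b}$. Lemma 4.2(b) gives $y\in[\hat c_{t,b}]$ with $D_{\ell_t}(y)=b$ and $D_a(y)=t$. This $y$ lies in $L_{t,b}$.

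Both cases occur, since $o_t\in I_{t,b}$ and $I_{t,b}\cup S_t$ is countable. So both sets are nonempty. ∎

**Lemma 5.2.** *Let $J\subseteq2^\omega\times\Omega\times\Omega$ be Borel. Suppose that whenever $U_z$ is a singleton, the section $J_{z,y}=\{y':(z,y,y')\in J\}$ is null for every $y$. Then there are $z,t$ with $U_z=\{t\}$ such that for every $b\in\mathcal N$ the pair $(t,b)$ is valid and*
$$J_z\cap(R_{t,b}\times L_{t,b})=\emptyset.$$

*Proof.* We define a scheme $\Phi(z)$ for every $z\in2^\omega$, in a Borel way.

By Corollary 4.4(a), there is a Borel map $f:2^\omega\times\Omega\to\mathbb T$ such that
$$J_{z,y}\text{ is null}\ \Longrightarrow\ J_{z,y}\cap[f(z,y)]=\emptyset.\tag{3}$$

For a key $k$, let $N_{z,k}=\{y:k\in\operatorname{supp}f(z,y)\}$. We claim that for each $z$, only countably many $k$ have $N_{z,k}$ non-null. Choose Borel functions $s_n:\Omega\to2^\omega$ with $\operatorname{supp}f(z,y)\subseteq\{s_n(y):n\in\omega\}$ for all $y$. If $N_{z,k}$ is not null, then some $s_n^{-1}(k)$ is not null. For each $n$ this happens for only countably many $k$, by Corollary 4.4(b). This proves the claim.

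The set $\{(z,k):N_{z,k}\text{ is not null}\}$ is Borel by Corollary 4.4(a). By the claim and Lusin–Novikov, it is covered by the graphs of countably many Borel functions. Cantor diagonalization against these functions gives a Borel map $z\mapsto\ell(z)$ such that $N_{z,\ell(z)}$ is null for every $z$.

Apply Corollary 4.4(a) to the sets $N_{z,\ell(z)}$, apply Corollary 4.4(d) to $f$, and merge the two sequences of tests. We obtain Borel maps $z\mapsto c(z)$ and $z\mapsto\alpha(z)$ such that
$$y\in[c(z)]\ \Longrightarrow\ \psi_{\alpha(z)}(y)=f(z,y)\ \text{ and }\ \ell(z)\notin\operatorname{supp}f(z,y).\tag{4}$$
Two more diagonalizations give distinct keys $r(z),o(z)$ outside $\operatorname{supp}c(z)\cup\{\ell(z)\}$, Borel in $z$. Let
$$\Phi(z)=(c(z),\alpha(z),\ell(z),r(z),o(z)).$$

By Lemma 2.1 there are $z,t$ with $U_z=\{t\}$ and $\pi(t^0)=\Phi(z)$. Fix any $b$. Each $y\in R_{t,b}$ lies in $[c_t]=[c(z)]$ by (1). So (4) gives $\psi_t(y)=f(z,y)$ and $\ell_t\notin\operatorname{supp}\psi_t(y)$. Thus $(t,b)$ is valid.

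For each such $y$ we also have
$$L_{t,b}\subseteq[\hat c_{t,b}]\subseteq[\psi_t(y)]=[f(z,y)].$$
Since $U_z$ is a singleton, $J_{z,y}$ is null. By (3), it is disjoint from $L_{t,b}$. ∎

### Proof of Theorem B

Write the $\mathbf\Sigma^1_3$ set $P$ in the form
$$\xi\in P\iff\exists a\in2^\omega\ \forall u\in\mathcal N\ \exists v\in\mathcal N\ \ (\xi,a,u,v)\in C,$$
with $C$ closed. Fix $\xi$. Call a key $a$ *good* if $\forall u\,\exists v\ (\xi,a,u,v)\in C$. Thus $\xi\in P$ if and only if there is a good key.

Fix a computable homeomorphism $b\mapsto((b)_n)_n$ from $\mathcal N$ onto $\mathcal N^\omega$. Say that $v$ *certifies* $(a,b)$ if $(\xi,a,(b)_n,(v)_n)\in C$ for all $n$. We use two facts.

* **(G1)** If $a$ is good, then for every $b$ some $v$ certifies $(a,b)$.
* **(G2)** If $S$ is a countable set of keys, none of them good, then there is $b$ such that no pair $(a,b)$ with $a\in S$ is certified.

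The first is immediate. For the second, let the $(b)_n$ include, for each $a\in S$, some $u$ witnessing that $a$ is not good.

**The relation.** Let $\Omega^{L}$ and $\Omega^{R}$ be two copies of $\Omega$. Write $y^L,y^R$ for the copies of $y$. Put
$$Z=\Omega^L\sqcup\Omega^R\sqcup(\mathcal N\times\mathcal N\times2^\omega\times\mathcal N)\sqcup\mathcal N^2.$$
We work on $2^\omega\times Z$, which is computably homeomorphic to Baire space.

For valid $(t,b)$, define $M_{t,b}\subseteq Z$ by
$$M_{t,b}=\{y^L:y\in L_{t,b}\}\ \cup\ \{y^R:y\in R_{t,b}\}\ \cup\ \{(t,b,a,v):a\in S_t,\ v\text{ certifies }(a,b)\}.$$
For invalid $(t,b)$, let $M_{t,b}=\emptyset$.

From $t$ and any point of $M_{t,b}$ we recover $b$ by a Borel rule: it is $D_{\ell_t}(y)$, or $D_{r_t}(y)$, or the second coordinate, according to the type of the point. Hence for fixed $t$ the sets $M_{t,b}$ are pairwise disjoint. For the same reason, the relation
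$$x\sim_tx'\iff\exists b\ \ (x\in M_{t,b}\text{ and }x'\in M_{t,b})$$
is Borel in $(\xi,t,x,x')$. Define
$$(z,x)\,E_\xi\,(z',x')\iff z=z'\ \text{ and }\ \big(x=x'\ \text{ or }\ |U_z|\ge2\ \text{ or }\ \exists t\in U_z\ (x\sim_tx')\big).$$

This is analytic, jointly in $\xi$ and the two points. It is an equivalence relation, with the following classes over $z$.

* If $U_z=\emptyset$, they are singletons.
* If $|U_z|\ge2$, the whole fibre is one class.
* If $U_z=\{t\}$, they are the sets $\{z\}\times M_{t,b}$ for valid $(t,b)$, and singletons.

**Suppose $\xi\in P$.** Fix a good key $a$. Define a Borel partial map $\tau:Z\to\mathcal N$ as follows. Put $\tau(y^L)=\tau(y^R)=D_a(y)$ when $D_a(y)$ is infinite, and put $\tau(t,b,a',v)=t$.

Join distinct points $(z,x)$ and $(z,x')$ if, possibly after exchanging them, one of the following holds.

* $x\in\mathcal N^2$ is a pair of distinct elements of $U_z$.
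* $\tau(x)$ is defined, $\tau(x)\in U_z$, and $x\sim_{\tau(x)}x'$.

This is a Borel graph contained in $E_\xi$. We check that every class has a point adjacent to all its other points. This is clear for singletons, and the first clause provides such a point when $|U_z|\ge2$.

So suppose $U_z=\{t\}$ and $(t,b)$ is valid. It suffices to find $x\in M_{t,b}$ with $\tau(x)=t$. If $a\notin S_t$, Lemma 5.1 gives one. If $a\in S_t$, take $x=(t,b,a,v)$ with $v$ given by (G1). Thus the graph is a graphing of $E_\xi$ of diameter at most 2.

**Suppose $\xi\notin P$.** Let $H\subseteq E_\xi$ be any Borel graph, and put
$$J=\{(z,y,y'):(z,y^R)\,H\,(z,y'^L)\}.$$
If $U_z=\{t\}$, then every $y'\in J_{z,y}$ lies in some $L_{t,b}$, so $D_{\ell_t}(y')$ is infinite. By Corollary 4.4(c), $J_{z,y}$ is null. Hence Lemma 5.2 applies. Let $z,t$ be as in its conclusion.

No key is good. So by (G2) there is $b$ such that no pair $(a,b)$ with $a\in S_t$ is certified. The pair $(t,b)$ is valid, and the $E_\xi$-class $\{z\}\times M_{t,b}$ consists only of the copies of $L_{t,b}$ and $R_{t,b}$. Both are nonempty by Lemma 5.1, and $H$ has no edge between them by Lemma 5.2. So $H$ is not a graphing of $E_\xi$.

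**Completeness.** Code analytic subsets of $\mathcal N^2$ by trees in the usual way. A tree for $E$ yields a tree for $E_\xi$ that depends continuously on $\xi$. By (1) and (2) of Theorem B, each set of codes in the theorem is therefore $\mathbf\Sigma^1_3$-hard.

For the upper bound, the statement that a code defines an equivalence relation $E'$ is $\Pi^1_2$. Graphability says that there is a Borel code for a graph $H$ such that every edge of $H$ lies in $E'$ and every pair in $E'$ is joined by an $H$-path. Being a Borel code is $\Pi^1_1$. The remaining requirements are $\Pi^1_2$, with or without a bound on the length of the path. So these sets of codes are $\Sigma^1_3$. ∎

### Proof of Corollary C

Put $\varphi$ in the normal form above, with $C$ a $\Pi^0_1$ set and no parameter $\xi$. We check that the resulting relation is lightface $\Sigma^1_1$.

By the proof of Lemma 4.1, being a test is arithmetical. Hence so is being a scheme. We can therefore choose $\rho$ and $\pi$ to be arithmetical: decode the input in a standard way, and return a fixed computable value if the result is not of the required kind. The construction in Lemma 4.2(b) is computable from its data. The enumeration of $I_{t,b}$ is obtained from arithmetical maps by recursion on $\omega$, so it is $\Delta^1_1$.

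It follows that $x\sim_tx'$ is $\Delta^1_1$, so the equivalence relation is $\Sigma^1_1$. The proof of Theorem B shows in ZFC that it is Borel graphable if and only if $\varphi$ holds.

Finally, "$x=0^\sharp$" is a $\Pi^1_2$ property of $x$ [7], so "$0^\sharp$ exists" is a $\Sigma^1_3$ sentence. ∎
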